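\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cb}{C_{\rm b}}
\newcommand{\Cloc}{C_{\rm loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle_r}

\begin{document}

\title[Deterministic conductances]{A short proof of the invariance principle for random walks among deterministic conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup proved that the random walk in a fixed conductance configuration on $\Z^d$ scales to a non-degenerate Brownian motion if the block averages of the configuration converge to an ergodic law and satisfy a moment condition. We give a short, self-contained proof of this theorem that treats all $d\ge1$ at once. It rests on two Dirichlet problems in a box, with linear and quadratic boundary data, whose solutions are shown to stay uniformly close to their data. Heat-kernel estimates, local regularity theory and the environment seen from the walk are not used. We also show that, in $d\ge3$, moments of order just above one do not suffice.
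\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model and the question}
Fix $d\ge1$ and attach to every unoriented nearest-neighbor edge of $\Z^d$ a positive number, its \emph{conductance}. A particle moves by repeatedly crossing an adjacent edge, chosen with these numbers as weights. The question is which properties of a single, given assignment of conductances make this motion Brownian on large scales.

Write $E(\Lambda)$ for the set of edges with an endpoint in $\Lambda\subseteq\Z^d$. The space of configurations is $\Omega:=(0,\infty)^{E(\Z^d)}$, with the product topology and the Borel $\sigma$-algebra $\FF$. The conductance of $e$ in $\omega$ is $c_\omega(e)$. Under $P^0_\omega$, the walk $X$ starts at $0$ and has transition probabilities
\[
\mathsf P_\omega(x,y):=\frac{c_\omega(x,y)}{\pi_\omega(x)}\quad(y\sim x),
\qquad\pi_\omega(x):=\sum_{y\sim x}c_\omega(x,y).
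\]
Let $B^{(n)}$ be the piecewise linear path with $B^{(n)}_{k/n}=X_k/\sqrt n$ for $k=0,1,\dots$.

\begin{definition}
An \emph{Individual Invariance Principle} (IIP) holds for $\omega$ if, under $P^0_\omega$, the paths $B^{(n)}$ converge in law in $C([0,\infty),\R^d)$ to a centered Brownian motion whose covariance $\Sigma$ at time one is positive definite.
\end{definition}

\subsection{The deterministic framework}
The following notions are from Biskup~\cite{B23}. Let $\Lambda_r:=[-r,r]^d\cap\Z^d$ and define the shifts by $c_{\tau_x\omega}(e):=c_\omega(x+e)$. Let $\Cb(\Omega)$ be the set of bounded continuous functions. Let $\Cloc(\Omega)$ consist of the continuous functions of finitely many conductances that are compactly supported in those variables. The empirical measures of $\omega$ are
\[
\mu_r^\omega:=\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\delta_{\tau_x\omega}.
\]

\begin{definition}
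Call $\omega$ \emph{averaging} if $\int f\,d\mu_r^\omega$ converges as $r\to\infty$ for every $f\in\Cloc(\Omega)$, and \emph{tight} if
\[
\lim_{\epsilon\downarrow0}\limsup_{r\to\infty}\,r^{-d}\,\#\bigl\{e\in E(\Lambda_r)\colon c_\omega(e)\notin[\epsilon,1/\epsilon]\bigr\}=0.
\]
When both hold, the limits are the expectations under a unique translation-invariant probability measure $\PP_\omega$ (see Lemma~\ref{L:emp}). We then call $\omega$ \emph{ergodic} if $\PP_\omega$ is ergodic under the shifts.
\end{definition}

Let $\Omega^\star$ be the set of averaging, tight and ergodic configurations, and put
\[
\Omega_{p,q}:=\Bigl\{\omega\in\Omega\colon\ \sup_{r\ge1}\,r^{-d}\!\sum_{e\in E(\Lambda_r)}\bigl(c_\omega(e)^p+c_\omega(e)^{-q}\bigr)<\infty\Bigr\}.
\]

\subsection{Main result}
Our purpose is to give a new proof of \cite[Theorem~1.6]{B23}:

\begin{theorem}[Biskup]\label{T:main}
The set $\Omega^\star$ is measurable and translation invariant, and it has full measure under every translation-invariant ergodic law on $\Omega$. Let $p,q\in(1,\infty)$ satisfy
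\begin{equation}\label{E:pq}
\frac1p+\frac1q<\frac2d.
\end{equation}
Then an IIP holds for every $\omega\in\Omega^\star\cap\Omega_{p,q}$, with covariance determined by
\begin{equation}\label{E:Sigma}
a\cdot\Sigma a=\frac1{E_{\PP_\omega}\pi(0)}\,\inf_{\varphi\in\Cloc(\Omega)}E_{\PP_\omega}\Bigl(\sum_{x\sim0}c(0,x)\,|a\cdot x+\varphi\circ\tau_x-\varphi|^2\Bigr),\quad a\in\R^d.
\end{equation}
\end{theorem}

In $d=1$ condition \eqref{E:pq} is automatic, so the hypotheses are exactly those of~\cite{B23}. We use no result of that paper. Apart from basic measure theory and functional analysis, our inputs are the ergodic theorem for $\Z^d$-actions, the isoperimetric inequality in $\Z^d$ and the martingale functional central limit theorem. Each is stated where it is needed.

\section{Connections and proof ideas}

We first place the theorem in context and then describe the argument and the origins of its ingredients.

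\subsection{Earlier work}
The related results fall into three groups; see the surveys \cite{B11,And} for more.

\smallskip\noindent\textsl{(1) Random environments.}
The corrector method of Kozlov~\cite{K85} and Kipnis and Varadhan~\cite{KV} gives an invariance principle averaged over an ergodic law. Almost-sure versions were proved by Sidoravicius and Sznitman~\cite{SS} in the uniformly elliptic case, by Andres, Deuschel and Slowik~\cite{ADS15} under \eqref{E:pq}, and by Bella and Sch\"affner~\cite{BS} with $2/(d-1)$ in place of $2/d$. These proofs control the quadratic variation by the ergodic theorem for the chain $\tau_{X_n}\omega$, which gives no information about a prescribed $\omega$.

\smallskip\noindent\textsl{(2) Degenerate elliptic equations.}
Homogenization of energies and Dirichlet problems, in integral norms, was studied by Zhikov and Pastukhova~\cite{ZP} in the periodic continuum setting. For random conductances it was studied by Neukamm, Sch\"affner and Schl\"omerkemper~\cite{NSS} and by Flegel, Heida and Slowik~\cite{FHS}.

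\smallskip\noindent\textsl{(3) Deterministic environments.}
The closest work is~\cite{B23}, which contains the only earlier proof of Theorem~\ref{T:main} known to us. It derives an ergodic theorem along the walk from the Gaussian bounds of~\cite{ADS16}, and tightness from exit-time estimates based on~\cite{BCKW}. It then combines two martingale approximations with spectral calculus and with the homogenization of a Dirichlet energy. The last step relies on a Liouville theorem and so on elliptic regularity. Dimension one has a separate proof.

\subsection{Proof outline}
Solve, inside a box of size $r$, the equations $(\mathsf P_\omega-1)U=0$ and $(\mathsf P_\omega-1)z=a\cdot\Sigma a$, with boundary values $x$ and $(a\cdot x)^2$. We show that
\[
U(x)=x+o(r)\quad\text{and}\quad z(x)=(a\cdot x)^2+o(r^2),\quad\text{uniformly in }x.
\]
The first estimate makes the walk close to a martingale. The second identifies the quadratic variation of that martingale and also keeps the walk inside the box. The martingale central limit theorem then gives the IIP, tightness included.

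Both estimates come from the same two computations. An energy identity gives them in the mean, and a level-set inequality turns the mean into the maximum. The obstacle in the first computation is that block averages along $\omega$ only detect continuous functions, while the corrector and its flux are defined only $\PP_\omega$-almost everywhere. We therefore approximate the flux by a bounded continuous field whose divergence vanishes \emph{at every configuration}, and so in particular at all shifts of $\omega$.

The ingredients have classical sources. Comparing a gradient with an exactly divergence-free field is the idea of Prager and Synge~\cite{PS}. Potential and solenoidal fields are treated in \cite[Chapter~7]{JKO}; see \cite[Lemma~3.18]{ABK} for an unweighted approximation by local fields. Truncation is the usual way to handle degenerate weights in scalar problems \cite{ZP,NSS}. The level-set method is that of De Giorgi and Stampacchia, in the differential form of \cite[Chapter~2]{LU}; for degenerate equations see \cite{MS,Tr}. Perturbed test functions are used to prove limit theorems in~\cite{PSV}, and a Poisson equation in a box is used in~\cite{B23} to control a different additive functional. Our contribution is the combination of these ideas, together with the weighted approximation in Lemma~\ref{L:grad}.

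\subsection{Organization}
Section~\ref{S:pre} proves the assertions about $\Omega^\star$ and fixes notation. Section~\ref{S:flux} approximates the flux, Section~\ref{S:Dir} treats the Dirichlet problems, and Section~\ref{S:IIP} deduces the IIP. Section~\ref{S:ext} discusses the moment condition and is not needed for the proof.

\section{Preliminaries}\label{S:pre}

This section collects routine facts about empirical measures and discrete derivatives.

\subsection{Empirical measures}
Put $S_Rg:=|\Lambda_R|^{-1}\sum_{y\in\Lambda_R}g\circ\tau_y$. The ergodic theorem \cite[Chapter~6]{Kr} states that $S_Rg\to E_\nu g$, almost surely and in $L^1(\nu)$, whenever $\nu$ is translation invariant and ergodic and $g\in L^1(\nu)$.

\begin{lemma}\label{L:emp}
A configuration $\omega$ is averaging and tight if and only if $\mu_r^\omega$ converges weakly to a probability measure. The limit, which is $\PP_\omega$, is translation invariant. The set $\Omega^\star$ has the properties listed in Theorem~\ref{T:main}.
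\end{lemma}

\begin{proof}
For fixed $x$, the total variation distance between $\mu_r^\omega$ and $\mu_r^{\tau_x\omega}=\mu_r^\omega\circ\tau_x^{-1}$ tends to zero. So $\omega$ is tight exactly when the law of each conductance is tight along $(\mu_r^\omega)_r$, that is, when this sequence is tight on $\Omega$. Since $\Cloc(\Omega)$ determines probability measures, Prokhorov's theorem gives the equivalence. The same total variation bound shows that $\PP_\omega$ and $\Omega^\star$ are translation invariant.

Take a countable $\mathcal D\subseteq\Cloc(\Omega)$ that contains, for each finite set of edges, a uniformly dense set of compactly supported functions of their conductances. Then $\mathcal D$ determines weak convergence to a probability measure and is dense in every $L^1(\nu)$. If $\nu$ is ergodic, the ergodic theorem applied to $\mathcal D$ gives $\mu_r^\omega\to\nu$ for $\nu$-a.e.\ $\omega$. Hence $\nu(\Omega^\star)=1$.

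The maps $\omega\mapsto\mu_r^\omega$ are continuous with values in a Polish space, so their set of convergence and their limit are measurable. By the ergodic theorem and density, an invariant $\nu$ is ergodic if and only if $E_\nu|S_Rg-E_\nu g|\to0$ for all $g\in\mathcal D$. This is a Borel condition on $\nu$, so $\Omega^\star\in\FF$.
\end{proof}

\subsection{Discrete calculus}
Until the end of Section~\ref{S:IIP} we fix $p,q$ as in Theorem~\ref{T:main} and $\omega\in\Omega^\star\cap\Omega_{p,q}$, and write $\E$ for expectation under $\PP_\omega$. Let $c_i:=c(0,e_i)$ and $\pi:=\pi(0)$, viewed as functions on $\Omega$. For a function $g$ and a vector field $W$ on $\Omega$, set
\[
\nabla_ig:=g\circ\tau_{e_i}-g,\qquad\nabla_i^-g:=g-g\circ\tau_{-e_i},\qquad\dv W:=\sum_{i=1}^d\nabla_i^-W_i.
\]
The products $cW$ and $W/c$ are taken coordinatewise. We use the same symbols for the corresponding operations on $\Z^d$. When working on $\Z^d$, we identify $g$ with the function $x\mapsto g(\tau_x\omega)$, which is consistent with these operations. The generator $\mathsf L:=\mathsf P_\omega-1$ then satisfies $\pi\mathsf Lu=\dv(c\nabla u)$.

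Write $\av\cdot$ for the average over $\Lambda_r$, and $\|W\|_r^2:=\av{W\cdot cW}$. The moment assumption gives
\begin{equation}\label{E:mom}
\sup_{r\ge1}\Bigl(\av{\pi^p}+\sum_i\av{c_i^{-q}}\Bigr)<\infty.
\end{equation}
As $p,q>1$, weak convergence and uniform integrability show that
\begin{equation}\label{E:avg}
g\text{ continuous},\ \ |g|\le C\Bigl(1+\pi+\sum_ic_i^{-1}\Bigr)\quad\Longrightarrow\quad\E|g|<\infty,\ \ \av g\to\E g.
\end{equation}

If $v$ vanishes outside $\Lambda_{r-1}$, then $\av{v\dv W}=-\av{\nabla v\cdot W}$, and
\begin{equation}\label{E:iso}
\av{|v|}\le|\{v\ne0\}|^{1/d}\sum_i\av{|\nabla_iv|}.
\end{equation}
To see \eqref{E:iso}, recall the isoperimetric inequality~\cite{LW}: a finite non-empty $A\subseteq\Z^d$ has at least $|A|^{1-1/d}$ boundary edges. Thus $|A|\le|\{v\neq0\}|^{1/d}|\partial A|$ for $A=\{|v|>t\}$, and we integrate over $t>0$.

\section{Continuous approximation of the flux}\label{S:flux}

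Here we construct the test fields for the energy identity. The section uses only that $\PP_\omega$ is translation invariant and ergodic with $\E c_i,\E c_i^{-1}<\infty$.

\subsection{Notation and statement}
Let $\HH$ be the Hilbert space of measurable fields $W\colon\Omega\to\R^d$ with inner product $(W,W'):=\E(W\cdot cW')$ and norm $\|\cdot\|$. It contains all bounded fields, and it embeds continuously in $L^1$ by the Cauchy--Schwarz inequality. Let $\GG$ be the closure in $\HH$ of the gradients of bounded measurable functions. Each such function is an almost sure limit of a uniformly bounded sequence in $\Cloc(\Omega)$. By dominated convergence, the gradients of $\Cloc(\Omega)$ are therefore dense in $\GG$.

Let $\Phi_a$ be the orthogonal projection of the constant field $a\in\R^d$ onto $\GG^\perp$. By translation invariance, the expectation in \eqref{E:Sigma} equals $2\|a+\nabla\varphi\|^2$. So \eqref{E:Sigma} reads
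\begin{equation}\label{E:Sigma2}
\tfrac12(a\cdot\Sigma a)\,\E\pi=\|\Phi_a\|^2=(a,\Phi_a).
\end{equation}
This defines a symmetric matrix $\Sigma$ because $\Phi_a$ is linear in $a$. Elements of $\GG$ have mean zero, so $\E\Phi_a=a$ and $\Sigma$ is positive definite.

\begin{proposition}\label{P:flux}
For $a\in\R^d$ and $\delta>0$ there are $\varphi\in\Cb(\Omega)$ and bounded continuous fields $J,b$, with $\dv J=0$ everywhere on $\Omega$, such that
\[
D:=a+\nabla\varphi-J/c\qquad\text{and}\qquad g:=\sum_ia_i\,J_i\circ\tau_{-e_i}-\tfrac12(a\cdot\Sigma a)\,\pi-\dv b
\]
satisfy $\|D\|\le\delta$ and $\E|g|\le\delta$.
\end{proposition}

We reduce this to the following fact.

\begin{lemma}\label{L:grad}
If $W\in\HH$ obeys $\E W=0$ and $\nabla_kW_i=\nabla_iW_k$ a.s.\ for all $i,k$, then $W\in\GG$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:flux} from Lemma~\ref{L:grad}]
Let $\mathcal S\subseteq\HH$ be the linear space of fields $J/c$ with $J$ bounded, continuous and divergence-free everywhere. Suppose $W\perp\mathcal S$, so that $\E(W\cdot J)=0$ for all such $J$. Constant $J$ give $\E W=0$. The fields $J=(\nabla_k^-f)e_i-(\nabla_i^-f)e_k$ with $f\in\Cb(\Omega)$ give $\nabla_kW_i=\nabla_iW_k$. By the lemma, $\mathcal S^\perp\subseteq\GG$, and hence $\GG^\perp\subseteq\overline{\mathcal S}$.

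We can thus choose $J/c\in\mathcal S$ and $a+\nabla\varphi$ both arbitrarily close to $\Phi_a$. This makes $\|D\|$ small. By \eqref{E:Sigma2} it also makes $\E g=(a,J/c-\Phi_a)$ small, whatever $b$ is. Finally, a bounded function that annihilates every $\dv b$ has zero gradient and so is constant by ergodicity. By the Hahn--Banach theorem, the functions $\dv b$ are dense in the mean-zero subspace of $L^1$. So $b$ can be chosen with $\E|g|\le|\E g|+\delta/2$.
\end{proof}

\subsection{Approximation by gradients}
The idea is to integrate $W$, truncate the result at a sublinear height, and average over a box.

\begin{proof}[Proof of Lemma~\ref{L:grad}]
Since $W$ is curl-free, summing it along paths defines $h_y\in L^1$, $y\in\Z^d$, such that a.s.
\[
h_0=0,\qquad h_{y+e_i}-h_y=W_i\circ\tau_y,\qquad h_y\circ\tau_{e_i}=h_{y+e_i}-W_i.
\]
The function $\zeta:=-|\Lambda_R|^{-1}\sum_{y\in\Lambda_R}h_y$ satisfies $\nabla\zeta=W-S_RW$. Summing this along a shortest path from $0$ to $y$ gives
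\[
\E|h_y|\le2\E|\zeta|+|y|_1\max_i\E|S_RW_i|.
\]
The maximum tends to zero as $R\to\infty$ by the ergodic theorem, so $\E|h_y|=o(|y|)$. We may therefore pick $t_R>0$ with
\[
t_R=o(R)\qquad\text{and}\qquad1+\max_{y\in\Lambda_R}\E|h_y|=o(t_R).
\]

Let $T(s):=\max\{-t_R,\min\{s,t_R\}\}$ and consider the bounded function $\varphi_R:=-|\Lambda_R|^{-1}\sum_{y\in\Lambda_R}T(h_y)$. Its shift $\varphi_R\circ\tau_{e_i}$ is minus the average of $T(h_y-W_i)$ over $y\in\Lambda_R+e_i$. Replacing this box by $\Lambda_R$ costs at most $t_R/R$, so
\[
\Bigl|\nabla_i\varphi_R-\frac1{|\Lambda_R|}\sum_{y\in\Lambda_R}\bigl[T(h_y)-T(h_y-W_i)\bigr]\Bigr|\le\frac{t_R}R.
\]
Each bracket lies between $0$ and $W_i$, and equals $W_i$ unless $|h_y|+|W_i|>t_R$. If $N_R\in[0,1]$ is the fraction of $y\in\Lambda_R$ for which this last inequality holds, we obtain
\[
|\nabla_i\varphi_R-W_i|\le|W_i|N_R+t_R/R.
\]
Markov's inequality gives $\E N_R\to0$. As $c_iW_i^2$ and $c_i$ are integrable, dominated convergence yields $\|\nabla\varphi_R-W\|\to0$.
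\end{proof}

\section{Homogenization of two Dirichlet problems}\label{S:Dir}

We now return to the lattice and the fixed configuration $\omega$. The linear and the quadratic problem are treated together.

\subsection{Notation and statement}
Fix $a\in\R^d$, put $\sigma^2:=a\cdot\Sigma a$, and let $\kappa\in\{0,1\}$. For an integer $r\ge3$, define
\[
F(x):=\begin{cases}a\cdot x,&\kappa=0,\\(a\cdot x)^2/(2r),&\kappa=1.\end{cases}
\]
Let $u$ be the unique solution of
\[
\mathsf Lu=\frac{\kappa\sigma^2}{2r}\ \text{ in }\Lambda_{r-1},\qquad u=F\ \text{ outside }\Lambda_{r-1},
\]
and set $w:=u-F$. Summation by parts gives, for all $v$ vanishing outside $\Lambda_{r-1}$,
\begin{equation}\label{E:weak}
\av{\nabla v\cdot c\nabla u}=-\frac{\kappa\sigma^2}{2r}\av{\pi v}.
\end{equation}
Constants $C$ may depend on $\omega,d,p,q,a$ and on nothing else. Note that $|\nabla F|\le C$ on $\Lambda_r$.

\begin{theorem}\label{T:Dir}
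As $r\to\infty$, we have $\max|w|=o(r)$.
\end{theorem}

This follows at once from Lemmas~\ref{L:max} and~\ref{L:mean} below.

\subsection{Reduction to convergence in the mean}
Condition \eqref{E:pq} enters the proof only through the positivity of
\[
\gamma:=\frac1d-\frac1{2p}-\frac1{2q}.
\]

\begin{lemma}\label{L:max}
With $\theta:=\gamma/(1+\gamma)$,
\[
\frac{\max|w|}r\le C\qquad\text{and}\qquad\frac{\max|w|}r\le C\Bigl(\frac{\av{|w|}}r\Bigr)^\theta.
\]
\end{lemma}

\begin{proof}
We bound $\bar w:=\max w/r\ge0$; the argument for $-w$ is identical. For $k\ge0$ put
\[
v:=(w-kr)_+,\qquad\alpha(k):=\av{1_{\{v>0\}}},\qquad m(k):=\av v/r.
\]
Let $I$ be the indicator of $\{\nabla v\ne0\}$, so that $\av I\le(d+1)\alpha$. Since $(\nabla_iv)^2\le\nabla_iv\,\nabla_iw$ and $0\le v\le\bar wr$, equation \eqref{E:weak} gives
\[
\|\nabla v\|_r^2\le\av{\nabla v\cdot c\nabla w}\le C\|\nabla v\|_r\av{\pi I}^{1/2}+C\bar w\av{\pi1_{\{v>0\}}}.
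\]
By H\"older's inequality and \eqref{E:mom}, both averages on the right are at most $C\alpha^{1-1/p}$. Hence $\|\nabla v\|_r^2\le C(1+\bar w)\alpha^{1-1/p}$. Likewise $\av{I/c_i}\le C\alpha^{1-1/q}$, so \eqref{E:iso} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{E:ode}
m(k)\le C\alpha(k)^{1/d}\sum_i\av{I/c_i}^{1/2}\|\nabla v\|_r\le K\alpha(k)^{1+\gamma},
\end{equation}
where $K:=C(1+\bar w)^{1/2}$.

The function $m$ is continuous, piecewise linear and positive on $[0,\bar w)$, with $m'=-\alpha$ off a finite set. So \eqref{E:ode} says that $-(m^\theta)'\ge\theta K^{\theta-1}$ there. Integration gives
\begin{equation}\label{E:wbar}
\theta\bar w\le K^{1-\theta}m(0)^\theta.
\end{equation}
Since $m(0)\le K$ by \eqref{E:ode}, we get $\bar w\le C(1+\bar w)^{1/2}$ and thus $\bar w\le C$. Then $K\le C$ as well, and \eqref{E:wbar} is the second claim.
\end{proof}

\subsection{Convergence in the mean}
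It remains to test the equation against the fields of Section~\ref{S:flux}.

\begin{lemma}\label{L:mean}
As $r\to\infty$, we have $\av{|w|}=o(r)$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and take $\varphi,J,b,D,g$ from Proposition~\ref{P:flux}. Constants in $O(\cdot)$ may depend on these; the constants $C$ do not. Let $s(x):=1$ if $\kappa=0$ and $s(x):=a\cdot x/r$ if $\kappa=1$. Then $|s|\le C$ on $\Lambda_r$, and
\[
\nabla_is=\frac{\kappa a_i}r,\qquad\nabla_iF=a_is+\frac{\kappa a_i^2}{2r}.
\]
Set $\psi:=s\varphi1_{\Lambda_{r-1}}$ and $v:=w-\psi$, and define $\rho$ by
\[
\nabla(F+\psi)=s(a+\nabla\varphi)+\rho.
\]
The product rule gives $\rho=O(1/r)$ on $\Lambda_{r-2}$, and $\rho=O(1)$ on the rest of $\Lambda_r$. So $\|\rho\|_r\to0$ by H\"older's inequality and \eqref{E:mom}.

By the definition of $D$,
\[
c\nabla u=c\nabla v+sJ+c(sD+\rho).
\]
Because $\dv J=0$ at every site, the definition of $g$ gives
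\[
\dv(sJ)=\frac\kappa r\sum_ia_iJ_i(\cdot-e_i)=\frac\kappa r\Bigl(\frac{\sigma^2}2\pi+g+\dv b\Bigr).
\]
Insert these into \eqref{E:weak} and sum by parts. The terms containing $\sigma^2$ cancel, leaving
\[
\|\nabla v\|_r^2=\frac\kappa r\av{gv}-\Bigl\langle\nabla v\cdot c\Bigl(sD+\rho+\frac\kappa r\,\frac bc\Bigr)\Bigr\rangle_r.
\]
By the Cauchy--Schwarz inequality,
\[
\|\nabla v\|_r^2\le\frac{2\max|v|}r\av{|g|}+\Bigl(C\|D\|_r+\|\rho\|_r+\frac1r\|b/c\|_r\Bigr)^2.
\]
Here $\max|v|\le Cr+O(1)$ by Lemma~\ref{L:max}, and $\|b/c\|_r=O(1)$ by \eqref{E:mom}. The functions $|g|$ and $D\cdot cD$ are covered by \eqref{E:avg}, so $\av{|g|}\to\E|g|\le\delta$ and $\|D\|_r\to\|D\|\le\delta$. It follows that $\limsup_r\|\nabla v\|_r^2\le C\delta$.

Finally, \eqref{E:iso}, \eqref{E:mom} and the Cauchy--Schwarz inequality give
\[
\av{|w|}\le\av{|v|}+O(1)\le Cr\|\nabla v\|_r+O(1).
\]
Thus $\limsup_r\av{|w|}/r\le C\sqrt\delta$, and $\delta$ was arbitrary.
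\end{proof}

\section{Proof of the invariance principle}\label{S:IIP}

We use the following case of the martingale functional central limit theorem \cite[Theorem~7.1.4]{EK}. For each $n$, let $M=M^{(n)}$ be an $\R^d$-valued martingale with $M_0=0$, whose increments are bounded by a deterministic $o(\sqrt n)$. Suppose that, for all $t>0$ and $a\in\R^d$,
\begin{equation}\label{E:QV}
\frac1n\sum_{l<\lfloor tn\rfloor}E\bigl([a\cdot(M_{l+1}-M_l)]^2\,\big|\,\FF_l\bigr)\longrightarrow t\,a\cdot\Sigma a\quad\text{in probability}.
\end{equation}
Then the linear interpolation of $k/n\mapsto M_k/\sqrt n$ converges in law to Brownian motion with covariance $\Sigma$. By polarization, it suffices to check \eqref{E:QV} for $a$ in the finite set $\mathcal A$ of vectors $e_i$ and $e_i+e_j$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
In view of Lemma~\ref{L:emp} and \eqref{E:Sigma2}, only the convergence of $B^{(n)}$ remains. Let $U\colon\Z^d\to\R^d$ and $z_a\colon\Z^d\to\R$ solve $\mathsf LU=0$ and $\mathsf Lz_a=a\cdot\Sigma a$ in $\Lambda_{r-1}$, with $U(x)=x$ and $z_a(x)=(a\cdot x)^2$ outside. Put $G_a:=(a\cdot U)^2-z_a$. Theorem~\ref{T:Dir} applies to $a\cdot U$ and to $z_a/(2r)$. It gives $\max_x|U(x)-x|=o(r)$ and $\max|G_a|=o(r^2)$. We can therefore choose $r=r_n$ with $r_n/\sqrt n\to\infty$ so slowly that
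\begin{equation}\label{E:slow}
\max_x|U(x)-x|=o(\sqrt n)\qquad\text{and}\qquad\eta:=\max_{a\in\mathcal A}\,\max|G_a|=o(n).
\end{equation}

Let $H$ be the exit time of $X$ from $\Lambda_{r-1}$, let $\FF_l:=\sigma(X_0,\dots,X_l)$, and write $E$ for expectation under $P^0_\omega$. Then $M_k:=U(X_{k\wedge H})-U(0)$ is a martingale, and its increments are $o(\sqrt n)$ by \eqref{E:slow}. Fix $t>0$ and $a\in\mathcal A$, and set $k:=\lfloor tn\rfloor$ and $\sigma^2:=a\cdot\Sigma a$. As $U$ is harmonic in $\Lambda_{r-1}$, on $\{l<H\}$ we have
\[
E\bigl([a\cdot(M_{l+1}-M_l)]^2\,\big|\,\FF_l\bigr)=\mathsf L(a\cdot U)^2(X_l)=\sigma^2+\mathsf LG_a(X_l).
\]
So the sum in \eqref{E:QV} equals $\sigma^2(k\wedge H)+Z_k$, where
\[
Z_k:=\sum_{l<k}\xi_l,\qquad\xi_l:=1_{\{l<H\}}\mathsf LG_a(X_l)\ge-\sigma^2.
\]

We claim that $Z_k=o(n)$ in $L^2$. For $l\le k$, the Markov property gives
\[
\bigl|E(Z_k-Z_l\,|\,\FF_l)\bigr|=\bigl|E\bigl(G_a(X_{k\wedge H})-G_a(X_{l\wedge H})\,\big|\,\FF_l\bigr)\bigr|\le2\eta.
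\]
Since $Z_k^2\le2\sum_{l<k}\xi_l(Z_k-Z_l)$ and $|\xi_l|\le\xi_l+2\sigma^2$, it follows that
\[
EZ_k^2\le4\eta\sum_{l<k}E|\xi_l|\le4\eta\,(2\eta+2\sigma^2k)=o(n^2).
\]

Next we rule out an early exit. Summing over $a=e_1,\dots,e_d$ gives $E|M_k|^2\le k\operatorname{tr}\Sigma+2d\eta=O(n)$. On $\{H\le k\}$ we have $|M_k|\ge r-o(\sqrt n)$. Hence $P^0_\omega(H\le tn)=O(n/r^2)\to0$ for every $t$.

The last two paragraphs prove \eqref{E:QV}, so the rescaled $M$ converges to Brownian motion with covariance $\Sigma$. On $\{H>tn+1\}$, it differs from $B^{(n)}$ by $o(1)$ uniformly on $[0,t]$, again by \eqref{E:slow}. Therefore $B^{(n)}$ has the same limit.
\end{proof}

\section{Extensions and open problems}\label{S:ext}

We close with two comments on the role of the moments.

\subsection{Gradients under first moments}
Lemma~\ref{L:grad} is proved in \cite[Lemma~5.9]{B23} under \eqref{E:pq} when $d\ge3$, and \cite[Remark~5.10]{B23} asks whether integrability of $c(e)$ and $c(e)^{-1}$ is enough. The proof in Section~\ref{S:flux} shows that it is, in every dimension.

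\subsection{A limit to the moment condition}
Conjecture~8.1 of~\cite{B23} proposes that an IIP holds on $\Omega^\star\cap\Omega_{p,q}$ for all $p,q>1$. This fails in $d\ge3$. The example is a highly conducting, insulated line, similar to the traps used in~\cite{BCKW} to destroy sublinearity of the corrector.

\begin{proposition}
If $d\ge3$ and $1<p<d-1$, then an IIP fails for some $\omega\in\Omega^\star\cap\Omega_{p,p}$.
\end{proposition}

\begin{proof}
Let $\beta:=(d-1)/p>1$. For $k\ge0$, give the edge from $ke_1$ to $(k+1)e_1$ conductance $(k+1)^\beta$. Give the edges that join $ke_1$ to the complement of the ray $\{le_1\colon l\ge0\}$ conductance $(k+1)^{-\beta}$. All other conductances equal one. The modified edges have density zero, so $\omega\in\Omega^\star$. Only $O(r)$ of them lie in $E(\Lambda_r)$, each with $c^{\pm p}=O(r^{d-1})$, so $\omega\in\Omega_{p,p}$.

From $ke_1$, the walk steps off the ray with probability $\epsilon_k<1$, and $\epsilon_k=O((k+1)^{-2\beta})$. It therefore stays on the ray forever with probability $E\prod_n(1-\epsilon_{Y_n})$, where $Y$ is the walk on $\{0,1,\dots\}$ with conductances $(k+1)^\beta$. The expected number of visits of $Y$ to $k$ is at most the total conductance at $k$ times the resistance from $k$ to infinity, that is,
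\[
2(k+1)^\beta\sum_{l\ge k}(l+1)^{-\beta}=O(k+1).
\]
Since $\beta>1$, we get $E\sum_n\epsilon_{Y_n}<\infty$, so the product is a.s.\ positive. Thus $P^0_\omega(e_2\cdot B^{(n)}_1=0)$ is bounded away from zero, which excludes a non-degenerate Gaussian limit.
\end{proof}

This configuration is atypical for its own $\PP_\omega$, so the example has no bearing on almost-sure statements for ergodic laws. For $p=q$ and $d\ge3$, it leaves the range $d-1\le p\le d$ undecided. In view of~\cite{BS}, it is natural to ask:

\begin{problem}
For $d\ge2$, does Theorem~\ref{T:main} remain true when \eqref{E:pq} is replaced by $1/p+1/q<2/(d-1)$?
\end{problem}

\end{document}
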